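# Exact conductance distribution in 1D systems: arbitrary length, Fermi level and ideal leads

Claude

*Autonomous unpublished manuscript*

*The distribution of the Landauer resistance of a 1D system with a white-noise potential is found exactly for any length, any Fermi level and any two ideal leads, with no assumption about phases. Its Legendre transform is a convergent sum of exponentials in the length. The exponents depend on the sample alone, and each lead contributes one factor to every amplitude. The distribution obeys a closed evolution equation of infinite order and contains infinitely many damped oscillations. In the log-normal regime the scale factor due to the leads is expressed through Airy functions, and the leads are shown to change the variance as well.*

## 1. Introduction and main results

The conductance of a finite sample is defined by attaching it to ideal leads [2], so its statistics depend on both the sample and the leads. Deep in the allowed band, with leads made of the same material, the random phase approximation applies. The distribution of the Landauer resistance $\rho=|r/t|^2$ then satisfies

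$$\frac{\partial P}{\partial L}=\alpha\frac{\partial}{\partial\rho}\left[\rho(1+\rho)\frac{\partial P}{\partial\rho}\right],\tag{1}$$

which has long been solved for all $L$ by the Mehler–Fock transform [3].

Suslov [1] asked what replaces this solution for an arbitrary Fermi level and foreign leads. He generalized (1) to an equation whose coefficients contain an unknown phase distribution, found $\langle\rho\rangle$ for all $L$, and described $P(\rho)$ in several limits. He concluded that the leads generally change the whole distribution, but essentially only its scale in the log-normal regime. Later he derived an equation for the joint distribution of $\rho$ and a phase and analysed it at large $L$ [4].

Beyond the random phase approximation, exact results mostly concern rates per unit length. They include the Lyapunov exponent [5], the growth rates of higher cumulants [6,8], and the generalized Lyapunov exponent, which is the leading eigenvalue of a known spectral problem [7–9]. Recent multichannel solutions [10] give Lyapunov exponents, the density of states and level counting statistics. We know of no formula for $P(\rho)$ at finite length and general energy. Such a formula is derived below.

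We use the continuum model corresponding to the band-edge limit, Eq. (45), of [1]:

$$-\psi''+V\psi=E\psi,\qquad 0<x<L,\qquad \langle V(x)V(x')\rangle=W^2\delta(x-x'),\tag{2}$$

with Gaussian $V$ of zero mean. Lengths are measured in units of $W^{-2/3}$, so $W=1$ and $E$ is the parameter $\mathcal E/W^{4/3}$ of [1]. Lead $j=1,2$ has Fermi momentum $k_j>0$, and its interface may carry a delta barrier of real strength $u_j$. We set $w_j=u_j+ik_j$.

All results are expressed through the solution $h(z;\Lambda,s)$ of

$$\tfrac12h''-(z^2+E)h'+2szh=\Lambda h,\qquad h\sim z^{2s}\quad(z\to+\infty).\tag{3}$$

For $w=u+ik$ define

$$p_w(z)=\frac{k}{|z-w|^2},\qquad D(\Lambda,s)=\lim_{z\to-\infty}\frac{h}{|z|^{2s}},\qquad A(w;\Lambda,s)=\int p_w^{1+s}\,h\,dz .\tag{4}$$

Integrals without limits run over the real line. The functions $h,D,A$ are entire in $\Lambda$ and $s$, and are given by everywhere convergent series (Appendix 1). Let $\mathsf P_s$ be the Legendre function. The results are as follows.

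**1.** For all $L>0$, all real $E$ and all leads, $\rho$ has the smooth density

$$P(\rho)=2\int_0^\infty \nu\tanh(\pi\nu)\,\mathsf P_{-1/2+i\nu}(1+2\rho)\,\Phi_{-1/2+i\nu}(L)\,d\nu,\tag{5}$$

where, for every complex $s$,

$$\Phi_s(L)\equiv\langle\mathsf P_s(1+2\rho)\rangle=\sum_n\operatorname*{Res}_{\Lambda=\Lambda_n}\frac{e^{\Lambda L}\,A(w_1;\Lambda,s)\,A(w_2;\Lambda,-1-s)}{\pi\,[D(\Lambda,s)-1]} .\tag{6}$$

The sum runs over the roots $\Lambda_n$ of $D(\Lambda,s)=1$, which do not depend on the leads. Both the sum (6) and the integral (5) converge absolutely.

**2.** Apart from finitely many, the roots are simple and form two sequences

$$\Lambda_{\pm n}=\left(\frac{2\pi n}{K_0}\right)^{4/3}e^{\pm2\pi i/3}\,[1+o(1)],\qquad K_0=\frac{2^{3/4}\,\Gamma(1/4)^2}{3\sqrt\pi}.\tag{7}$$

The exact replacement of (1) is the closed, lead-independent equation

$$D(\partial_L,s)\,\Phi_s(L)=\Phi_s(L).\tag{8}$$

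For each noninteger $s$ and almost all leads, $\Phi_s$ satisfies no linear differential equation in $L$ of finite order with constant coefficients.

**3.** At any Fermi level, for some $c>0$,

$$\langle\ln(1+\rho)\rangle=aL+\ln\mathcal K+O(e^{-cL}),$$

$$\ln\mathcal K=\ln\frac{|w_1+w_2|^2}{4k_1k_2}+2\,\mathrm{Re}\int_0^\infty\left[\chi(q)-e^{iqw_1}\right]\left[\chi(q)-e^{iqw_2}\right]\frac{dq}{q},\tag{9}$$

where $a$ is twice the Lyapunov exponent and

$$\chi(q)=\frac{\mathrm{Ai}\big(\beta(q+2iE)\big)}{\mathrm{Ai}(2iE\beta)},\qquad \beta=2^{-1/3}e^{-i\pi/6}.\tag{10}$$

**4.** Up to exponentially small terms, every cumulant of $\ln(1+\rho)$ is a linear function of $L$ plus one term for each lead. The lead term in the variance is not constant on any open set of leads. Thus the effect of the leads is not exactly a change of scale, even at large $L$.

The use of representations of $SL(2,\mathbb R)$ follows [8,9,11]. Equation (3) is the eigenvalue equation of [6,7], and the leading root of $D=1$ is the generalized Lyapunov exponent studied there. At $s=0$ the equation is a passage-time problem of the type treated in [12]. What is new here is the complete expansion at finite length, with its dependence on the leads, and its consequences.

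## 2. Transfer matrix and the ideal leads

Let $M\in SL(2,\mathbb R)$ map $(\psi',\psi)$ at $x=0$ to its value at $x=L$. It acts on $z=\psi'/\psi$ by a fractional-linear map $z\mapsto Mz$, which is an isometry of the hyperbolic upper half-plane.

Take the solution equal to $e^{ik_1x}$ in the left lead. It has $z=w_1$ just inside the sample and $z=Mw_1+u_2$ just beyond the right interface. Decomposing it into plane waves there gives $|r|=|Mw_1+\bar w_2|/|Mw_1+w_2|$. Therefore

$$1+2\rho=1+\frac{|Mw_1+\bar w_2|^2}{2k_2\,\mathrm{Im}\,Mw_1}=\cosh d(Mw_1,-\bar w_2),\tag{11}$$

where $d$ is the hyperbolic distance.

Laplace's integral for the Legendre function has the invariant form [13]

$$\mathsf P_s(\cosh d(w,w'))=\frac1\pi\int p_w(\zeta)^{1+s}\,p_{w'}(\zeta)^{-s}\,d\zeta .$$

Put $w=Mw_1$, $w'=-\bar w_2$ and $\zeta=Mz$. Let $\psi$ be the solution with $\psi(0)=1$, $\psi'(0)=z$. Then $d\zeta=dz/\psi(L)^2$ and $p_{Mw}(Mz)=p_w(z)\psi(L)^2$. Averaging gives

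$$\Phi_s(L)=\frac1\pi\int p_{w_1}(z)^{1+s}\,(T_LF_2)(z)\,dz,\qquad F_2(z)=p_{w_2}(-z)^{-s},\tag{12}$$

where

$$(T_LF)(z)=\big\langle|\psi(L)|^{2s}F(Mz)\big\rangle .$$

The operator $T_L$ contains no information about the leads.

## 3. Evolution of the Legendre moments

Write $m(z)=(1+z^2)^s$. We call $F=m\varphi$ admissible if $\varphi$ is continuous and has equal finite limits at $\pm\infty$. The function $F_2$ is admissible.

With a Brownian motion $\mathcal B$, Eq. (2) reads

$$d\psi=\psi'\,dx,\qquad d\psi'=-E\psi\,dx+\psi\,d\mathcal B .$$

Put $R^2=\psi^2+\psi'^2$. The stochastic differential of $\ln R$ has bounded coefficients, so every positive or negative moment of $R(x)/R(0)$ grows at most exponentially, uniformly in the initial direction. Hence $T_LF/m$ is continuous in $L$ and exponentially bounded, uniformly in $z$. This also justifies the exchange of integrals in (12).

Away from the zeros of $\psi$, the generator acts on $|\psi|^{2s}v(\psi'/\psi)$ through

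$$\mathcal L_s=\tfrac12\partial_z^2-(z^2+E)\partial_z+2sz .$$

Appendix 1 shows that, for any admissible $F$ and any number $g_\infty$, the equation $(\Lambda-\mathcal L_s)v=F$ has a solution $v=mg$ with the following properties. The functions $g$ and $g'$ are bounded, $g(+\infty)=g_\infty$, and $g(-\infty)$ exists. The solution is entire in $\Lambda$, and

$$\sup_z|g|\le C\exp\big(C|\Lambda|^{4/5}\big),\tag{13}$$

locally uniformly in $s$. The choice $F=0$, $g_\infty=1$ gives $h$.

The function $l(z)=h(-z;\Lambda,-1-s)$ solves the adjoint equation. Therefore

$$lF=\frac{d}{dz}[l,v],\qquad [l,v]=(z^2+E)\,lv-\tfrac12(lv'-l'v).$$

The product of the weights of $l$ and $v$ is $(1+z^2)^{-1}$. So only the first term of $[l,v]$ survives at infinity, and

$$\int lF\,dz=D(\Lambda,-1-s)\,g(+\infty)-g(-\infty).\tag{14}$$

Taking $v=h$, and then $v=\partial_\Lambda h$ with $F=-h$, gives

$$D(\Lambda,-1-s)=D(\Lambda,s)=[l,h],\qquad \partial_\Lambda D=\int lh\,dz .\tag{15}$$

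(Equality of the two limits of $\varphi$ is not needed for (13)–(15).)

Let $v_0$ be the solution with $g_\infty=0$. For $D\ne1$ set

$$v=v_0+\frac{h}{D-1}\int lF\,dz .\tag{16}$$

By (14), this solution has $g(+\infty)=g(-\infty)$.

We now show that (16) is the Laplace transform of $T_LF$. The matching at infinity means that $|\psi|^{2s}v(\psi'/\psi)=R^{2s}g$ is continuous across $\psi=0$. Consider the continuous process

$$Y_x=e^{-\Lambda x}R^{2s}g+\int_0^xe^{-\Lambda y}R^{2s}\varphi\,dy .$$

Between zeros of $\psi$, Itô's formula gives

$$dY_x=e^{-\Lambda x}R^{2s}\,(g'+gm'/m)\,d\mathcal B .$$

The zeros are simple, hence finite in number on bounded intervals. By continuity, this stochastic integral represents $Y_x-Y_0$ for all $x$. Its integrand is bounded by $C|e^{-\Lambda x}R^{2s}|$, so $Y$ is a martingale. Averaging and letting $x\to\infty$, we obtain for large $\mathrm{Re}\,\Lambda$

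$$v(z)=\int_0^\infty e^{-\Lambda L}(T_LF)(z)\,dL .\tag{17}$$

## 4. Distribution $P(\rho)$ at finite length

Appendix 2 proves (7) and the estimate

$$\ln D=K_0\Lambda^{3/4}[1+o(1)],\qquad|\Lambda|\to\infty,\quad|\arg\Lambda|\le 0.9\pi,\tag{18}$$

locally uniformly in $s$.

Let $\mathcal C$ consist of the two rays $\arg(\Lambda-\Lambda_*)=\pm\theta$, oriented upwards, where $\theta=0.53\pi$ and $\Lambda_*>0$ is large. Since $\theta<2\pi/3$, Eq. (18) gives $|D-1|\ge1$ on and to the right of $\mathcal C$. By (13) and (16), $|v/m|\le C\exp(C|\Lambda|^{4/5})$ there.

To invert (17), first multiply it by $\exp(-\varepsilon\Lambda^{0.9})$. This factor is the Laplace transform of a one-sided stable density, which concentrates at zero as $\varepsilon\to0$. Since $0.9\,\theta<\pi/2$, it dominates the growth of $v$ between the vertical inversion line and $\mathcal C$. We may therefore move the line to $\mathcal C$. There $e^{\Lambda L}$ decays exponentially, so the limit $\varepsilon\to0$ can be taken under the integral.

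An entire function obeying (13) contributes nothing to this integral, because $\mathcal C$ can be closed to the left. Thus $v_0$ drops out:

$$(T_LF)(z)=\frac1{2\pi i}\int_{\mathcal C}\frac{e^{\Lambda L}\,h(z)}{D-1}\left(\int lF\,dy\right)d\Lambda .\tag{19}$$

For $F=F_2$ the inner integral equals $A(w_2;\Lambda,-1-s)$. Substitution into (12) gives the integral along $\mathcal C$ of the function in (6).

The entire function $D-1$ has order at most $4/5$. By the minimum modulus lemma for functions of finite order [14], there are arbitrarily large circles $|\Lambda-\Lambda_*|=\varrho$ on which $|D-1|\ge\exp(-\varrho^{0.9})$. Closing $\mathcal C$ along these circles proves (6).

At the large roots $|\partial_\Lambda D|$ is of order $|\Lambda|^{-1/4}$ (Appendix 2). By (7) and (13), the terms with index $\pm n$ are bounded by $C\exp(-cLn^{4/3}+Cn^{16/15})$. The series therefore converges absolutely for every $L>0$.

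It remains to prove (5). Let $s=-1/2+i\nu$ with real $\nu$, so that $|\Phi_s|\le1$. The point $w=Mw_1$ performs the diffusion $dw=-(E+w^2)dx+d\mathcal B$. As a function of $L$ and $w_1=u+ik$, $\Phi_s$ therefore satisfies

$$\big(\tfrac12X_1^2+X_0\big)\Phi_s=0,\qquad X_1=\partial_u,\quad X_0=-\partial_L-(E+u^2-k^2)\partial_u-2uk\,\partial_k .$$

The fields $X_0$, $X_1$ and $[X_1,X_0]=-2u\partial_u-2k\partial_k$ span the tangent space for $k>0$. By Hörmander's theorem [15] all solutions are smooth. By the closed graph theorem, each derivative at a given point with $L>0$ is bounded by a constant times the supremum of the solution. These bounds do not depend on $\nu$.

On the other hand, (12) and the identity $\Delta p_w^{\,t}=t(t-1)p_w^{\,t}$ give

$$\Delta\Phi_s=s(s+1)\Phi_s,\qquad\Delta=k^2(\partial_u^2+\partial_k^2).$$

Hence $(1/4+\nu^2)^j|\Phi_s|=|\Delta^j\Phi_s|\le C_j$ for every $j$, so $\Phi_s$ decays faster than any power of $\nu$. By definition it is the Mehler–Fock transform of the law of $1+2\rho$. The inversion formula [13] now gives (5), and the rapid decay makes the density smooth.

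The same formula determines the phase statistics. The hyperbolic disc corresponding to resistances below $\rho$ has area $4\pi\rho$. So $P(0)/4\pi$ is the density of $Mw_1$ at the point $-\bar w_2$, with respect to hyperbolic area. Letting $w_2$ vary gives the whole law of $Mw_1$, and hence the joint law of the modulus and phase of the reflection amplitude.

## 5. Evolution equation and oscillations

Expand $D=\sum_jD_j\Lambda^j$ and apply $\sum_jD_j\partial_L^j-1$ to the contour integral for $\Phi_s$. Termwise application is allowed, since $\sum_j|D_j\Lambda^j|\le C\exp(C|\Lambda|^{4/5})$ by Cauchy's inequalities. The denominator cancels, the integrand becomes entire, and the integral vanishes. This proves (8).

By (15), $D$ depends on $s$ only through $s(s+1)$. This is the eigenvalue of $\partial_\rho\,\rho(1+\rho)\,\partial_\rho$ on $\mathsf P_s(1+2\rho)$. Equation (8) is thus a closed equation for $P(\rho)$, written in the Mehler–Fock representation. Equation (1) amounts to replacing $D-1$ by $\Lambda-\alpha s(s+1)$.

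To see that infinitely many roots really contribute, map the half-plane to the unit disc with $w=i$ at the centre, and let $\zeta$ be the image of $w$. Up to a constant factor,

$$A=\int_0^{2\pi}\left(\frac{1-|\zeta|^2}{|e^{i\vartheta}-\zeta|^2}\right)^{1+s}g\,d\vartheta,\qquad g=h/m .$$

The Taylor coefficients of $\zeta^j$ and $\bar\zeta^j$ are the Fourier coefficients of $g$ multiplied by $(1+s)_j/j!$. For noninteger $s$ these multipliers are nonzero, and $g\not\equiv0$. So $A(w;\Lambda,s)$ is a nonzero real-analytic function of $w$, and the same holds with $s$ replaced by $-1-s$.

Outside a set of leads of measure zero, every simple root therefore has a nonzero residue in (6). The Laplace transform of $\Phi_s$ then has infinitely many poles, which excludes any equation of finite order with constant coefficients. This completes statement 2.

In particular, at every Fermi level, including the forbidden band, the distribution contains damped oscillations in $L$ with frequencies growing as $n^{4/3}$. Integer moments see only finitely many of them (Sec. 7).

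## 6. Dependence on the leads in the log-normal regime

We first isolate the leading root. Put $\Theta(z)=z^3/3+Ez$. At $s=0$, the functions $e^{-\Theta}h$ and $e^{\Theta}l$ solve

$$(-\partial_z+\Theta')(\partial_z+\Theta')\,y=-2\Lambda y$$

and decay at $+\infty$ and $-\infty$ respectively. By (15) their Wronskian is $2D$. At a zero of $D$ they give an eigenfunction of a nonnegative operator, so the zero is real and nonpositive. Also $D(0,0)=1$, because $h=1$ there. Hadamard's theorem gives

$$D(\Lambda,0)=\prod_j(1+\Lambda/\epsilon_j),\qquad\epsilon_j>0 .$$

Thus $\Lambda=0$ is a simple root of $D=1$ and the only root with $\mathrm{Re}\,\Lambda\ge0$. By (18) and Hurwitz's theorem, for small $|s|$ there is one analytic root $\Lambda_0(s)$ near zero, and all others have $\mathrm{Re}\,\Lambda<-c$. Shifting the contour in (19) gives, uniformly for small $|s|$,

$$(T_LF)(z)=e^{\Lambda_0L}\,\frac{h(z)\int lF\,dy}{\int lh\,dy}+O\big(e^{-cL}|m(z)|\big),\tag{20}$$

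with $h$ and $l$ taken at $\Lambda_0(s)$.

Define $f_s=l/\int l\,dy$. The function $f=f_0$ is the stationary density of $z$. Since $\partial_s\mathsf P_s(1+2\rho)|_{s=0}=\ln(1+\rho)$, the number $\Lambda_0'(0)$ is twice the Lyapunov exponent, that is, $a$. It is known to be positive [5].

The eigenfunctions $h$ and $f_s$ are related, as they are for general products of random matrices [16]. Let $s>0$ be small and $F(z)=|z+z'|^{2s}$. Then

$$(T_LF)(z)=\big\langle|M_{11}z+M_{12}+M_{21}zz'+M_{22}z'|^{2s}\big\rangle .$$

Reflecting the sample exchanges $M_{11}$ and $M_{22}$ and preserves the law of $V$, so this expression is symmetric in $z$ and $z'$. Applying this to (20), and normalizing at $z\to\infty$, gives

$$h(z)=\int f_s(y)\,|z+y|^{2s}dy .\tag{21}$$

The substitution $z=u+k\tan\vartheta$ yields

$$\int p_w(z)^{1+s}|z+y|^{2s}dz=c_s\left(\frac{|y+w|^2}{k}\right)^{s},\qquad c_s=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s+1)} .$$

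With (21), the leading residue in (6) becomes $(c_s/\pi)\,e^{\Lambda_0L}G_s(w_1)G_s(w_2)/N_s$, where

$$G_s(w)=\int f_s(z)\left(\frac{|z+w|^2}{k}\right)^sdz,\qquad N_s=\iint f_s(z)f_s(z')\,|z+z'|^{2s}dz\,dz' .$$

By analyticity this holds for all small complex $s$.

For $|s|\le1/4$, the large-argument expansion of the Legendre function gives

$$\mathsf P_s(1+2\rho)=\frac{c_s}{\pi}\,[4(1+\rho)]^s+O\big((1+\rho)^{-1/2}\big).$$

The remainder has an exponentially small mean. Indeed, for small $\sigma>0$ we have $(1+\rho)^{-1/2}\le C\,\mathsf P_{-\sigma}(1+2\rho)$ and $\Lambda_0(-\sigma)<0$. Therefore, uniformly for small $|s|$,

$$\big\langle[4(1+\rho)]^s\big\rangle=e^{\Lambda_0(s)L}\,\frac{G_s(w_1)\,G_s(w_2)}{N_s}+O(e^{-cL}).\tag{22}$$

Take the logarithm and differentiate at $s=0$, using Cauchy's estimates for the error. The $j$-th cumulant of $\ln(1+\rho)$ equals

$$\Lambda_0^{(j)}(0)\,L+B_j(w_1)+B_j(w_2)+\text{const}+O(e^{-cL}),\qquad B_j=\partial_s^j\ln G_s\big|_{s=0}.$$

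**The scale factor.** Since $\int f_s\,dz=1$, derivatives of $f_s$ do not enter the first cumulant. Hence

$$\ln\mathcal K=\sum_{j=1,2}\int f(z)\ln\frac{|z+w_j|^2}{k_j}\,dz-\iint f(z)f(z')\ln|z+z'|^2\,dz\,dz'-\ln4 .\tag{23}$$

The stationary equation is $f'/2+(z^2+E)f=\text{const}$. For $q>0$, the transform $\chi(q)=\int fe^{iqz}dz$ therefore satisfies $\chi''=(E-iq/2)\chi$. The bounded solution with $\chi(0)=1$ is Halperin's function (10). Now use

$$\ln|\zeta|=\mathrm{Re}\int_0^\infty\big(e^{-q}-e^{iq\zeta}\big)\frac{dq}{q},\qquad \mathrm{Im}\,\zeta>0,$$

for $\zeta=z+w_j$, $\zeta=z+z'+i0$ and $\zeta=w_1+w_2$. This turns (23) into (9).

Formula (9) interpolates between the limits considered in [1]. Take $w_1=w_2=ik$, $\kappa=|E|^{1/2}$ and $\Delta_{1,2}=(k/\kappa\mp\kappa/k)/2$.

- Deep in the forbidden band, $f$ concentrates at $z=\kappa$ and $\mathcal K\to\Delta_2^2/4$, in agreement with Eqs. (4) and (6) of [1].
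- Deep in the allowed band, $\chi\to e^{-\kappa q}$ and $\mathcal K\to(1+\Delta_2)^2/4$. This gives the parameter $K_1=1/\mathcal K$ of [1] in closed form. It reproduces both limits in Eq. (82) there, and the constant estimated there as close to 4 is exactly 4.

At the band edge the scale factor of the log-normal regime was not computed in [1]. At $E=0$, the Mellin transform of $\mathrm{Ai}^2$ [17] gives

$$\int_0^\infty q^{t-1}\chi^2\,dq=\beta^{-t}\,12^{-t/3}\,\frac{\Gamma(t)\,\Gamma(5/6)}{\Gamma(5/6+t/3)} .$$

Letting $t\to0$ evaluates the double integral in (23). For metallic leads, $w_j=ik_j$ with $k_j\to\infty$, we obtain

$$\ln\mathcal K=\ln\frac{k_1k_2}{4}-\frac23\left[\ln6+\frac{\Gamma'(5/6)}{\Gamma(5/6)}\right]+o(1)\approx\ln\frac{k_1k_2}{4}-0.601 .$$

At every energy there is a unique best lead without a barrier. Indeed,

$$k\,\partial_kB_1(ik)=2\int \frac{k^2f(z)}{z^2+k^2}\,dz-1$$

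increases strictly from $-1$ to $1$. So $\mathcal K$ is smallest when both momenta equal the unique root of

$$k\int_0^\infty e^{-kq}\,\mathrm{Re}\,\chi(q)\,dq=\tfrac12 .$$

**The variance.** From its definition, $\Delta G_s=s(s+1)G_s$. Expanding $\ln G_s=sB_1+s^2B_2/2+\dots$ gives

$$\Delta B_1=1,\qquad\Delta B_2=2\big(1-|\nabla B_1|^2\big),\tag{24}$$

where the gradient is hyperbolic. Each function $\ln(|z+w|^2/k)$ has a gradient of unit length, and different $z$ give different directions. Their average with the density $f$ therefore satisfies $|\nabla B_1|<1$. Hence $\Delta B_2>0$ everywhere, and $B_2$ is not constant on any open set.

A pure rescaling of $\rho$ would leave the variance of $\ln(1+\rho)$ unchanged as $L\to\infty$, so statement 4 follows. The correction is of order one, against a variance of order $L$. The rescaling picture of [1] is thus correct to leading order, and $B_2$ determines the shift of the origin of $L$ mentioned there.

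## 7. The mean value of $\rho$

Integer moments provide a check. For $s=n=0,1,2,\dots$ the function $F_2$ is a polynomial, and $\mathcal L_n$ preserves polynomials of degree at most $2n$. So at most $2n+1$ terms of (6) survive.

For $n=1$ the eigenfunctions are $h=z^2+\Lambda z+E+\Lambda^2/2$, with $\Lambda^3+4E\Lambda=2$. This is the first of Eqs. (49) in [1]. Expanding $F_2$ in these polynomials and using (12), we find for $u_1=u_2=0$ and distinct roots

$$\langle1+2\rho\rangle=\sum_{j=1}^3\frac{(k_1^2+E+\Lambda_j^2/2)(k_2^2+E+\Lambda_j^2/2)}{k_1k_2\,(3\Lambda_j^2+4E)}\,e^{\Lambda_jL}.$$

On the roots of the cubic,

$$\frac{(k^2+E+\Lambda^2/2)^2}{k^2}=\Lambda^2+\frac{\Lambda}{2k^2}+\frac{(k^2+E)^2}{k^2}.$$

For $k_1=k_2=k$ the result therefore coincides with Eq. (101) of [1].

The parameters of the log-normal law are $\Lambda_0'(0)$ and $\Lambda_0''(0)$. Equation (54) of [1] extracts them from the growth rates at $s=1$ and $s=2$, which presumes that $\Lambda_0(s)$ is quadratic. Near the band edge this fails [6]. At $E=0$ that procedure gives $a\approx0.78$, whereas the known exact value is $a\approx0.579$ [5].

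## 8. Conclusion

Equations (5) and (6) give the conductance distribution of the white-noise model at every length and Fermi level, for any pair of ideal leads. They separate the sample from its environment: the sample fixes the exponents, and each lead supplies one factor in every amplitude. They also yield a closed evolution equation, the oscillation spectrum, and the lead dependence of all cumulants at large length.

The result is restricted to Gaussian white noise and one channel. Corrections due to a finite lattice spacing are not treated. The exponents are in general not elementary; they are the roots of an entire function given by a convergent series.

## *Appendix 1.* Solutions of equation (3)

Substituting $v=mg$ and $F=m\varphi$ into $(\Lambda-\mathcal L_s)v=F$ gives

$$g''-\mu g'=2(\Lambda-\eta)g-2\varphi,$$

where

$$\mu=2(z^2+E)-\frac{4sz}{1+z^2},\qquad\eta=\frac{m''}{2m}+\frac{2s(1-E)z}{1+z^2}.$$

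The function $\eta$ is bounded, and $\mathrm{Re}\,\mu\ge2z^2-C$. We solve the integral equation

$$g(z)=g_\infty+2\int_z^\infty K(z,y)\big[(\Lambda-\eta)g-\varphi\big](y)\,dy,\qquad K(z,y)=\int_z^y e^{-\int_x^y\mu}\,dx .\tag{A.1}$$

For $\tau=y-x\ge0$ we have both $y^3-x^3\ge3y^2\tau/4$ and $y^3-x^3\ge\tau^3/4$. Hence

$$\big|e^{-\int_x^y\mu}\big|\le C\,e^{-(1+y^2)\tau/4},\qquad|K(z,y)|\le C\min\big\{y-z,\,(1+y^2)^{-1}\big\}.\tag{A.2}$$

Introduce the bounded variable $\xi(y)=\int_0^y(1+x^2)^{-3/5}dx$, and let $\tau_0\le1$ be the minimum in (A.2). Then

$$\xi(y)-\xi(z)\ge c\,\tau_0\,\xi'(y),\qquad \tau_0\le\tau_0^{1/4}(1+y^2)^{-3/4}.$$

Together these give

$$|K(z,y)|\le C\,[\xi(y)-\xi(z)]^{1/4}\,\xi'(y).$$

In the variable $\xi$, the kernel is dominated by that of a fractional integral of order $5/4$ on a finite interval. The $j$-th iterate of (A.1) is therefore bounded by

$$\frac{C^{j+1}(1+|\Lambda|)^j}{\Gamma(1+5j/4)},$$

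uniformly in $z$ and locally uniformly in $s$. Summing over $j$ proves convergence, analyticity and (13).

By (A.2), $g'$ is bounded, $g(+\infty)=g_\infty$, and $g(-\infty)$ exists by dominated convergence. Differentiating (A.1) recovers the differential equation. For $\varphi=0$ and $g_\infty=1$ the iteration series gives $h=mg$ and $D=g(-\infty)$. The second solution of (3) grows like $e^{2\Theta}$ times a power at $+\infty$, so $h$ is unique.

## *Appendix 2.* Asymptotics of $D$ and its roots

The function $y=e^{-\Theta}h$ is the solution, decaying at $+\infty$, of

$$y''=Qy,\qquad Q=(z^2+E)^2-2(2s+1)z+2\Lambda .$$

Let $|\arg\Lambda|\le0.9\pi$ with $|\Lambda|$ large. Uniformly for real $z$,

$$Q=(z^4+2\Lambda)\,\big[1+O(|\Lambda|^{-1/2})\big].$$

Hence $\mathrm{Re}\sqrt Q>0$, and

$$\int\big|Q^{-1/4}(Q^{-1/4})''\big|\,dz\le C\int\frac{dz}{z^4+|\Lambda|}=O(|\Lambda|^{-3/4}).$$

The Liouville–Green theorem [18] bounds the relative error by this integral along any path on which $\mathrm{Re}\int\sqrt Q$ is monotone. On the whole real line it gives

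$$y=\text{const}\cdot Q^{-1/4}\exp\left(-\int_0^z\sqrt Q\right)\big[1+O(|\Lambda|^{-3/4})\big].$$

Since $D=\lim_{Z\to\infty}h(-Z)/h(Z)$, we obtain

$$\ln D=\lim_{Z\to\infty}\int_{-Z}^{Z}\big(\sqrt Q-z^2-E\big)\,dz+O(|\Lambda|^{-3/4}).$$

The odd term proportional to $1/z$ cancels in the symmetric limit. Rescaling $z$ by $|\Lambda|^{1/4}$ and using

$$\int\big(\sqrt{1+x^4}-x^2\big)\,dx=\frac{\Gamma(1/4)^2}{3\sqrt\pi}$$

proves (18).

By (18), $D\to0$ along the rays $\arg\Lambda=\pm5\pi/6$. Since $D$ has order less than one, the Phragmén–Lindelöf theorem [14] shows that $D\to0$ uniformly in the sector between them containing the negative axis. There are thus no large roots in that sector. Elsewhere a root requires $\mathrm{Re}\ln D=0$, so large roots approach the directions $\arg\Lambda=\pm2\pi/3$.

In the variable $\zeta=K_0\Lambda^{3/4}$ we have $\ln D=\zeta[1+o(1)]$. Cauchy's estimate gives $d\ln D/d\zeta=1+o(1)$ near $\arg\zeta=\pm\pi/2$. So $\ln D$ is one-to-one in a convex truncated sector around each of these directions. By Rouché's theorem it takes each large value $\pm2\pi in$ there. This proves (7), the simplicity of the large roots, and

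$$\partial_\Lambda D=\tfrac34K_0\Lambda^{-1/4}[1+o(1)]$$

at those roots.
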